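# Power-optimal covariance shrinkage for Hotelling's $T^2$ at every aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a mean shift in one observation, given $n$ reference observations of dimension $p$, when $p/n\to\phi\in(0,\infty)$. Under four moments and a population spectrum bounded above and below, we construct a shrinkage test that has level $\alpha$ in finite samples and asymptotically maximizes power over spectral shrinkers, smooth or not. For Gaussian data it attains the power envelope of all rotation- and translation-invariant tests, which we compute. For Gaussian data and a covariance-matched signal prior, a second test attains the envelope uniformly over all positive-definite covariance matrices. This also determines the minimax power over all tests.

## 1. Introduction

Hotelling's $T^2$ loses power when the dimension is comparable to the sample size [2], and it is undefined when $p\ge n$. The usual repair replaces the inverse of the sample covariance matrix $S$ by a matrix $f(S)$, where $f$ is called a *shrinker*. Li et al. [14] optimize over ridge shrinkers. Li, Aue and Paul [13] find the local power of analytic shrinkers under four moments and select $f$ within parametric families. Recent papers treat ridge shrinkage for elliptical data [6] and the unregularized statistic under heavy tails [15].

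The closest work, and to our knowledge the strongest optimality result, is that of Robinson and Latimer [20]. They assume $\phi<1$, sub-Gaussian data, and a bounded population spectrum that is regular and converges at a prescribed rate. Among smooth shrinkers, their shrinker maximizes power for Gaussian data, and otherwise maximizes a Hanson–Wright lower bound on power. For $p>n$ they give formal expressions and leave convergence open. They do not consider tests outside the shrinkage class.

Our results hold for every $\phi\in(0,\infty)$, including $\phi=1$.

1. Theorems 5.1 and 5.3 give a shrinkage test with finite-sample level $\alpha$ that maximizes the asymptotic power itself. Four moments suffice, and the spectrum need not be regular or convergent. For non-Gaussian data the gain over the criterion of [20] can be strict (Section 6.2).
2. Theorem 5.5 shows that for Gaussian data no invariant test does better, even one that knows the population spectrum.
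3. Theorem 5.6 removes every condition on the covariance matrix for Gaussian data and the covariance-matched prior, and gives the sharp minimax constant.

Several tools are borrowed: split conformal calibration [25], rotation tests [10], truncation for lower bounds on empirical covariances [9], and the Stein–Haff identity [7, 24]. Power envelopes of invariant tests in this regime were studied for covariance testing in [19].

Section 2 describes the test. Sections 3 and 4 contain the model and the random matrix results. Section 5 states the main theorems, and Section 6 compares them with other tests. The longer proofs are in the Supplementary Material that follows the references.

## 2. Problem and preview of the proposed shrinker

We observe reference vectors $x_1,\dots,x_n$, with sample mean $\bar x$ and sample covariance $S$, and a test vector $y$. All have covariance $\Sigma$. Under $\mathcal H_0$ they have the same mean. Under $\mathcal H_1$ the mean of $y$ is shifted by $\mu\sim N(0,p^{-1/2}\Omega)$, and power is averaged over $\mu$. A *shrinkage test* rejects for large values of $(y-\bar x)'A(y-\bar x)$, where $A=f(S)$.

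Write $\tau(A)=p^{-1}\operatorname{tr}A$ and $\|A\|_2^2=\tau(A'A)$. The operator and Hilbert–Schmidt norms are $\|A\|$ and $\|A\|_{HS}$. Fix $\alpha\in(0,1)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

We suppose that $\Omega$ is proportional to $\Omega_0+\sum_{j\le j_0}\omega_j\Sigma^j$, with $\Omega_0$ and the $\omega_j$ known. This covers any known $\Omega$, as well as $\Omega\propto\Sigma$ and $\Omega\propto\Sigma^2$. The proposed test has four steps.

**Split.** Let $m=2\lfloor n/(2\log n)\rfloor$. Set aside $m$ fitting observations $x^{\rm f}_j$ and $m$ calibration observations $x_j^{\rm c}$. Let $\bar x_0$ and $S_0$ be the mean and covariance of the remaining *core* sample. Put $T_A(x)=(x-\bar x_0)'A(x-\bar x_0)$.

**Bin.** Go through the eigenvalues of $S_0$ in increasing order. Close a bin once it has at least $\lceil\sqrt p\rceil$ members and the next eigenvalue is strictly larger. Attach any leftover eigenvalues to the last bin. Let $P_1,\dots,P_d$ be the spectral projections of the bins, so that $d\le\sqrt p$.

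**Fit.** Divide the vectors $(x^{\rm f}_{2j-1}-x^{\rm f}_{2j})/\sqrt2$ into $j_0$ groups of nearly equal size, with second-moment matrices $\hat\Sigma_1,\dots,\hat\Sigma_{j_0}$. Put $\hat\Omega=\Omega_0+\sum_j\omega_j\hat\Sigma_1\cdots\hat\Sigma_j$, with the empty product equal to $I$, and

$$\hat L(A)=\tau(A\hat\Omega),\qquad \hat V(A)=\frac1{pm}\sum_{j=1}^{m/2}\big(T_A(x^{\rm f}_{2j-1})-T_A(x^{\rm f}_{2j})\big)^2 .$$

With $\rho_n=p^{-1/4}$, let $\hat A$ maximize

$$2\hat L(A)-\hat V(A)-\rho_n\|A\|_2^2 \tag{2.1}$$

over the span of $P_1,\dots,P_d$. This requires solving one $d\times d$ linear system.

**Calibrate.** Reject when

$$1+\#\{j:T_{\hat A}(x_j^{\rm c})\ge T_{\hat A}(y)\}\le\alpha(m+1). \tag{2.2}$$

## 3. Background on random matrix theory

**Assumption [Train].**

- [Train1] $x_i=\mu_0+\Sigma^{1/2}z_i$. The entries of the $z_i$ are i.i.d. copies of a fixed variable $W$ with mean $0$, variance $1$ and $\mathbb EW^4=3+\kappa<\infty$.
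- [Train2] $p/n\to\phi\in(0,\infty)$.
- [Train3] $cI\preceq\Sigma\preceq CI$ for constants $c,C>0$.

**Assumption [Test].** $y=\mu_0+\mu+\Sigma^{1/2}z$, where $z$ is distributed as $z_1$, and $z$, $\mu$ and the reference sample are independent. Moreover $\Omega=\gamma(\Omega_0+\sum_{j\le j_0}\omega_j\Sigma^j)\succeq0$, with $\gamma>0$ and the $\omega_j$ fixed, $\|\Omega_0\|\le C$ and $\tau(\Omega)\ge c$.

The statistician does not know $\mu_0$, $\Sigma$, $\gamma$ or the law of $W$. Constants $c,C$ may change from line to line.

For symmetric $A$ put $\tilde A=\Sigma^{1/2}A\Sigma^{1/2}$ and

$$L(A)=\tau(A\Omega),\qquad V(A)=p^{-1}\operatorname{Var}(z'\tilde Az)=2\|\tilde A\|_2^2+\kappa\|\operatorname{diag}\tilde A\|_2^2 .$$

Then $|L(A)|\le C\|A\|_2$ and $0\le V(A)\le C\|A\|_2^2$. Unless $W=\pm1$, we have $\kappa>-2$, and then $V(A)\ge c\|A\|_2^2$.

To prove an asymptotic statement it suffices to prove it along a further subsequence of any given subsequence. We therefore assume, without further comment, that countably many bounded deterministic sequences converge.

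We use five known facts.

**(F1)** If $Z$ is a $p\times n$ matrix of i.i.d. copies of $W$, then $\|Z\|/\sqrt n\to1+\sqrt\phi$ in probability [26].

**(F2)** If the spectral distribution of $\Sigma$ converges, then that of $S$ converges to a compactly supported law $F$. It has $F(\{0\})=(1-1/\phi)_+$ and no other atom [22, 23].

**(F3)** If $M_n$ is symmetric and $\|M_n\|^2=o(\operatorname{Var}z'M_nz)$, then the standardized form $z'M_nz$ is asymptotically normal [3, 4]. When $W=\pm1$, one first deletes the diagonal. Hence, if $\|M_n\|\to0$ and $v_n=\operatorname{Var}z'M_nz$ is bounded, the Lévy distance between the law of $z'M_nz-\operatorname{tr}M_n$ and $N(0,v_n)$ tends to zero.

**(F4)** Let $\langle\cdot\rangle$ denote the Haar average on $SO(k)$, $k\ge3$. If $\Psi$ is $1$-Lipschitz for $\|\cdot\|_{HS}$, then $\log\langle e^{s(\Psi-\langle\Psi\rangle)}\rangle\le Cs^2/k$ for all real $s$ [1, Section 4.4].

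**(F5)** Let $Y$ have $N$ independent $N(0,\Sigma)$ columns, with $\Sigma\succ0$ arbitrary. Put $r=\min(p,N)$, $R=\max(p,N)$ and

$$S^G=YY'/N=\sum_{i\le r}\lambda_iu_iu_i',\qquad t_i=\log\lambda_i,\qquad U=(u_1,\dots,u_r).$$

With respect to Lebesgue measure on $\{t_1>\dots>t_r\}$ and the uniform measure on frames, $(t,U)$ has density proportional to

$$\exp\Big(\frac R2\sum_it_i-H\Big)\prod_{i<j}\sinh\frac{t_i-t_j}2,\qquad H=\frac N2\sum_i\lambda_i\,u_i'\Sigma^{-1}u_i. \tag{3.1}$$

See [18].

A known consequence of (3.1) (compare [21]) is that

$$a_i:=\mathbb E[u_i'\Sigma^{-1}u_i\mid\lambda]\quad\text{satisfies}\quad a_1\le\dots\le a_r. \tag{3.2}$$

Indeed, for $i<j$ let $\delta=u_i'\Sigma^{-1}u_i-u_j'\Sigma^{-1}u_j$. Exchanging $u_i$ and $u_j$ preserves the uniform measure, reverses the sign of $\delta$, and subtracts $\frac N2(\lambda_i-\lambda_j)\delta$ from $H$. Thus $\mathbb E[\delta\mid\lambda]\le0$.

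**Lemma 3.1 (Universality).** *Assume [Train] and $N/n\to1$. Let $\Psi(S)$ be the normalized trace of a fixed expression formed from $S$ and bounded deterministic matrices by sums, products and the map $\operatorname{diag}$. Then $\Psi(S)-\mathbb E\Psi(S^G)\to0$ in probability. For each polynomial $q$ there are bounded deterministic matrices $M_q$ with $\|\operatorname{diag}\widetilde{q(S)}-M_q\|_2\to0$ in probability. The same holds with $S_0$ or $S^G$ in place of $S$.*

*Proof.* See Section S.1. ∎

## 4. Nonlinear shrinkage background and refinements

### 4.1. Eigenvector overlaps

Ledoit and Péché [11] found the local averages of the overlaps $u_i'Eu_i$. Convergence of individual overlaps is known for deterministic $E$ under regularity assumptions on the spectrum [5, 16]. We need a mean-square version without regularity, in which $E$ may depend on $S$.

Let $\Pi$ be the orthogonal projection, for $\|\cdot\|_2$, onto the matrices of the form $f(S)$.

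**Lemma 4.1.** *Assume [Train]. Let $E$ be symmetric and given by a fixed noncommutative polynomial in $S$ and bounded deterministic matrices. Along a subsequence, let $\theta\in L^\infty(F)$ be defined by $\tau(Eg(S))\to\int g\theta\,dF$ in probability for all polynomials $g$. Then*

$$\|\Pi E\|_2^2\le\int\theta^2\,dF+o_P(1).$$

*The same holds for $S_0$ and $S^G$.*

*Proof.* See Section S.2. ∎

### 4.2. The oracle shrinker

By Lemma 3.1, $L(q(S))\to L_\infty(q)$ and $V(q(S))\to V_\infty(q)$ for polynomials $q$, with the same limits for $S_0$. These limits extend continuously to $L^2(F)$. Define

$$\mathcal J(\rho)=\sup_q\Big\{2L_\infty(q)-V_\infty(q)-\rho\int q^2dF\Big\},\qquad\mathcal U_\infty=\sqrt{\mathcal J(0)}.$$

Taking $q$ to be a small constant shows that $\mathcal U_\infty\in(0,\infty]$. The next result says that discontinuous and data-dependent shrinkers gain nothing over polynomials.

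**Proposition 4.2.** *Assume [Train] and [Test]. For each $\rho>0$,*

$$\mathcal J_n(\rho):=\max_{A=f(S)}\{2L(A)-V(A)-\rho\|A\|_2^2\}\to\mathcal J(\rho)$$

*in probability. If $\kappa>-2$, then*

$$\mathcal U_n^*:=\max_{A=f(S)\ne0}\frac{L(A)}{\sqrt{V(A)}}\to\mathcal U_\infty<\infty$$

*in probability. The same holds for $S_0$.*

*Proof.* The lower bound follows by taking $f$ to be a polynomial. For the upper bound, choose a polynomial $q$ within $\epsilon$ of the supremum $\mathcal J(\rho)$, and put

$$E=\Omega-\rho q(S)-2\Sigma q(S)\Sigma-\kappa\Sigma^{1/2}\big(\operatorname{diag}\widetilde{q(S)}\big)\Sigma^{1/2}.$$

Adding $A=f(S)$ to $q(S)$ increases the objective by

$$2\tau(EA)-V(A)-\rho\|A\|_2^2\le\|\Pi E\|_2^2/\rho .$$

By Lemma 3.1 we may replace the diagonal matrix in $E$ by $M_q$. Lemma 4.1 then gives $\|\Pi E\|_2^2\le\int\theta^2dF+o_P(1)$, where $2\theta$ is the gradient at $q$ of the limiting objective. That objective is a concave quadratic on $L^2(F)$ with bounded Hessian, so near-optimality of $q$ implies $\int\theta^2dF\le C\epsilon$. Let $\epsilon\to0$.

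If $\kappa>-2$, then $\mathcal J_n(\rho)\le(\mathcal U_n^*)^2\le(1+\rho/c)\mathcal J_n(\rho)$. Let $\rho\to0$. ∎

### 4.3. Stein's weights for an arbitrary covariance

In the setting of (F5), let $\psi_i=\lambda_iu_i'\Sigma^{-1}u_i$. Stein [24] proposed an estimate of $\psi_i$ with a singular kernel, and Ledoit and Wolf [12] analyzed a smoothed version for bounded spectra. We average the smoothing over many scales.

Put $J=\lceil\frac18\log_2N\rceil$ and $b(u)=\coth(u/2)-2/u$, with $b(0)=0$. The function $b$ is odd, increasing and bounded by $1$. Define

$$\hat\psi_i=\frac RN+\frac1N\sum_{j\le r}\mathsf k(t_i-t_j),\qquad \mathsf k(u)=b(u)+\frac1J\sum_{s=1}^J\frac{2u}{u^2+4^{-s}}. \tag{4.1}$$

**Theorem 4.3.** *If $p/N\to\phi\in(0,\infty)$, then*

$$\sup_{\Sigma\succ0}\ \mathbb E\sum_{i\le r}(\hat\psi_i-\psi_i)^2\le\frac{CN}{\log N}.$$

*Proof.* See Section S.5. ∎

## 5. Theoretical contributions

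### 5.1. Significance level

**Theorem 5.1.** *If $x_1,\dots,x_n,y$ are i.i.d. with any law, then the test (2.2) rejects with probability at most $\alpha$.*

*Proof.* Given the core and fitting samples, the $m+1$ scores in (2.2) are exchangeable. At most $\alpha(m+1)$ of them can have rank at most $\alpha(m+1)$, where rank is counted from the top and includes ties. ∎

### 5.2. Detection power and optimal shrinkage

**Definition 5.2.** Consider tests that reject when $(y-\bar x)'A_n(y-\bar x)>c_n$, where $A_n=f_n(S)$. Both $f_n$ and $c_n$ may depend arbitrarily on the reference sample and on the true parameters. The sequence is *diffuse* if $V(A_n)>0$ and

$$\|A_n\|^2=o_P(pV(A_n)),\qquad\|A_n\|_2^2=O_P(V(A_n)).$$

For $\kappa>-2$ the second condition is automatic, and the first says only that no single eigenvalue of $A_n$ dominates. All regular shrinkers in the sense of [20] are then diffuse.

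**Theorem 5.3 (Optimality among shrinkers).** *Assume [Train] and [Test], and let $\beta_n$ be the power of the test (2.2).*

*(a) Every diffuse sequence of shrinkage tests of size at most $\alpha+o(1)$ has power at most $\beta_n+o(1)$.*

*(b) If $\kappa>-2$, then $\beta_n=\Phi(\mathcal U_n^*-z_\alpha)+o_P(1)$.*

*Proof.* See Section S.3. ∎

### 5.3. The power envelope of invariant tests

Now let $W$ be Gaussian. Call a test *invariant* if it is unchanged when one map $x\mapsto Qx+v$, with $Q$ orthogonal, is applied to all observations.

Orthonormal contrasts of the observations give a $p\times N$ matrix $Y$, with $N=n$ and last column $y_N=\sqrt{n/(n+1)}\,(y-\bar x)$. Its columns are independent $N(0,\Sigma)$ vectors, except that under $\mathcal H_1$ the last has covariance $\Sigma+(1+o(1))p^{-1/2}\Omega$. We call this the *canonical model*. Invariant tests are exactly the functions of $G=Y'Y/N$.

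Use the notation of (F5). Let $v_1,\dots,v_N$ be eigenvectors of $G$, and put $\xi_i=\sqrt N\,v_i(N)$. Define

$$\psi_i^\Omega=\lambda_i\,u_i'\Sigma^{-1}\Omega\Sigma^{-1}u_i\quad(i\le r),\qquad\psi_i^\Omega=0\quad(r<i\le N).$$

Let $\bar\psi$ be the mean of these $N$ numbers, and set

$$\sigma_n^2=\frac1{2p}\sum_{i\le N}(\psi_i^\Omega-\bar\psi)^2 .$$

Under $\mathcal H_0$ we may take $\xi$ to be uniform on the sphere of radius $\sqrt N$ and independent of $(\lambda,U)$. So for weights $w_i=w_i(\lambda)$, $i\le r$, the null law of

$$\sum_{i\le r}w_i\xi_i^2=\sum_{i\le r}\frac{w_i}{\lambda_i}(u_i'y_N)^2$$

given $\lambda$ is known exactly. The *pooled test with weights $w$* rejects when this statistic exceeds its conditional $1-\alpha$ quantile. It has level $\alpha$ for every $\Sigma$.

**Proposition 5.4.** *In the canonical model let $p/N\to\phi$, let $\Sigma\succ0$ be arbitrary, and let $\Omega\preceq C\Sigma$. Suppose that $\sigma_n\to\sigma$, a constant, in probability under $\mathcal H_0$.*

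*(a) Any function of $G$ of size at most $\alpha+o(1)$ has power at most $\Phi(\sigma-z_\alpha)+o(1)$.*

*(b) If $\sigma>0$ and $\sum_{i\le r}(w_i-\psi_i^\Omega)^2=o_P(p)$ under $\mathcal H_0$, then the pooled test has power $\Phi(\sigma-z_\alpha)+o(1)$.*

**Theorem 5.5 (Optimality among invariant tests).** *Assume [Train] and [Test], with $W$ Gaussian. Every sequence of invariant tests whose size at the true $\Sigma$ is at most $\alpha+o(1)$ has power at most $\beta_n+o(1)$.*

*Moreover, let $\theta$ be the density of Lemma 4.1 for $E=\Sigma^{-1}\Omega\Sigma^{-1}$, and let $\underline F=(1-\phi)\delta_0+\phi F$. Along any subsequence on which these limits exist, $\beta_n\to\Phi(\mathcal U_\infty-z_\alpha)$, where*

$$\mathcal U_\infty^2=\frac1{2\phi}\operatorname{Var}_{x\sim\underline F}\big(x\,\theta(x)\big). \tag{5.1}$$

*Proof of Proposition 5.4 and Theorem 5.5.* See Section S.4. ∎

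### 5.4. Arbitrary condition number

Let

$$c(\phi)=\frac{1-(1-\phi)_+^3}{3\phi}=\begin{cases}1-\phi+\phi^2/3,&\phi\le1,\\ 1/(3\phi),&\phi\ge1.\end{cases}$$

**Theorem 5.6.** *Let the data be Gaussian, $p/n\to\phi\in(0,\infty)$, and $\Omega=\gamma\Sigma$ with $\gamma>0$ fixed. Let $\beta_n^\circ(\Sigma)$ be the power of the pooled test with weights (4.1).*

*(a) For every sequence $\Sigma_n\succ0$, every sequence of invariant tests of size at most $\alpha+o(1)$ at $\Sigma_n$ has power at most $\beta_n^\circ(\Sigma_n)+o(1)$.*

*(b) The worst-case power satisfies*

$$\inf_{\Sigma\succ0}\beta_n^\circ(\Sigma)\to\Phi\big(\gamma\sqrt{c(\phi)/2}-z_\alpha\big).$$

*(c) No sequence of tests, invariant or not, that has level $\alpha$ for all $(\mu_0,\Sigma)$ has asymptotically larger worst-case power.*

*Proof.* See Section S.6. ∎

**Remark 5.7.** Two Gaussian samples of sizes $n_1$ and $n_2$ reduce to the canonical model with $N=n_1+n_2-1$. The signal is the mean difference multiplied by $\sqrt{n_1n_2/(n_1+n_2)}$. Theorems 5.5 and 5.6 therefore cover that problem too, with the first $N-1$ columns serving as the reference sample in (2.2).

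**Remark 5.8.** Gaussianity cannot be dropped from Theorem 5.5. Suppose $\Sigma=I$ and $W$ takes values in $a\mathbb Z$. The invariant test that rejects when $\|y-x_1\|^2\notin a^2\mathbb Z$ has size $0$ and power $1$.

## 6. Comparison with competing tests

The comparisons below are analytic. We report no simulations.

### 6.1. Hotelling's test and its projections

Take Gaussian data and $\Omega=\gamma\Sigma$, and write the limiting power as $\Phi(\gamma\sqrt{e/2}-z_\alpha)$. Knowledge of $\Sigma$ gives $e=1$. Hotelling's test has $e=1-\phi$ [2]. Applied to a $k$-dimensional projection, as in [17], it therefore has $e=\lim\frac kp(1-\frac kn)$.

| $\phi$ | Hotelling | Best projection | Theorem 5.6, worst $\Sigma$ |
|---|---|---|---|
| $1/2$ | $1/2$ | $1/2$ | $7/12$ |
| $2/3$ | $1/3$ | $3/8$ | $13/27$ |
| $1$ | $0$ | $1/4$ | $1/3$ |
| $2$ | undefined | $1/8$ | $1/6$ |

### 6.2. Shrinkers that ignore kurtosis

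The criterion of [20] is equivalent to $L/\sqrt{V_0}$, where $V_0(A)=2\|\tilde A\|_2^2$. Maximizing it need not maximize power.

Let $\Omega=I$, and let $\Sigma$ have eigenvalues $1$ and $2$ in equal numbers, with a normalized Hadamard matrix of eigenvectors. Let $W$ be uniform, so that $\kappa=-6/5$. By symmetry, $\mathbb E\,\widetilde{q(S^G)}$ is a function of $\Sigma$, and so it has constant diagonal. In the limit, therefore, $V=V_0+\kappa L_\Sigma^2$, where $L_\Sigma(A)=\tau(A\Sigma)$.

By the first-order condition, the maximizer $f_0$ of $L/\sqrt{V_0}$ also maximizes $L/\sqrt V$ only if $L_\Sigma\propto L$ or $L_\Sigma(f_0)=0$. The first possibility fails, since $L_\Sigma/L$ equals $3/2$ at $f=1$ and $5/3$ at $f(x)=x$.

The second fails for small $\phi$. Up to a positive factor, $\widetilde{f_0(S)}$ is the projection of $\Sigma^{-1}$ onto the space of matrices $\widetilde{f(S)}$. That space contains $\widetilde{S^{-1}}=I+O(\sqrt\phi)$, so the projection has normalized trace $3/4+O(\sqrt\phi)>0$. For small $\phi$, the test (2.2) thus has strictly larger limiting power than $f_0$.

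### 6.3. Limitations

Like [20], Theorems 5.3 and 5.5 assume a spectrum bounded above and below. We remove this assumption only for Gaussian data with $\Omega\propto\Sigma$. Our optimality statements are first-order asymptotic. We do not verify the particular formulas proposed in [20] for $p>n$.

# Supplementary Material

## S.1. Proof of Lemma 3.1

The map $\operatorname{diag}$ contracts the operator, Hilbert–Schmidt and trace norms. Hence $\Psi$ is Lipschitz for $\|\cdot\|_2$ on sets of bounded operator norm.

By (F1), centering the sample and adding or deleting $o(n)$ observations change $S$ by $o_P(1)$ in $\|\cdot\|_2$. Replacing $W$ by a standardized truncation $W_K$ changes it by at most $C(\mathbb E(W-W_K)^2)^{1/2}+o_P(1)$. So we may assume that $S=\Sigma^{1/2}ZZ'\Sigma^{1/2}/N$ and that $W$ is bounded or Gaussian.

Any mixture of these two kinds of entries is uniformly sub-Gaussian, so $X=1+\|Z\|/\sqrt N$ has bounded moments of every order. A derivative of $S$ of order $a\ge1$ in one entry of $Z$ has rank at most two and norm at most $CN^{-a/2}X$. The product rule gives

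$$|\partial^a\Psi|\le CN^{-1-a/2}X^C .$$

Replace the $pN$ entries by Gaussian ones, one at a time, and use Taylor's formula to third order. The mean of $\Psi$ changes by $O(pN\cdot N^{-5/2})=o(1)$. The Efron–Stein inequality gives $\operatorname{Var}\Psi=O(pN\cdot N^{-3})=o(1)$.

Finally, let $M_q=\mathbb E\operatorname{diag}\widetilde{q(S^G)}$. By the Gaussian Poincaré inequality, each diagonal entry has variance $O(1/N)$. Apply the first assertion to $\Psi(S)=\|\operatorname{diag}\widetilde{q(S)}-M_q\|_2^2$. ∎

## S.2. Proof of Lemma 4.1

We work on the event $\|S\|\le C$, on which $\|E\|\le C$.

**Reduction to Gaussian data.** Using a full eigenbasis of $S$, put

$$\nu_n=\frac1p\sum_{i,j}(u_i'Eu_j)^2\delta_{(\lambda_i,\lambda_j)}.$$

Its moments are $\tau(ES^aES^b)$. By Lemma 3.1, $\nu_n$ converges weakly in probability to a measure $\nu$, and both $\nu$ and $\theta$ are the same as for $S^G$. The marginals of $\nu$ are at most $CF$.

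The null space has dimension at least $(p-n)_+-o(p)$. By (F2), the fraction of eigenvalues in $(0,\delta]$ is therefore at most $F((0,\delta])+o_P(1)$, which is small for small $\delta$. So these weak limits also hold after restriction to the positive eigenvalues.

The quantity $\|\Pi E\|_2^2$ is the sum of $(\operatorname{tr}PE)^2/(p\operatorname{rank}P)$ over the eigenprojections $P$ of $S$. The null space contributes $F(\{0\})\theta(0)^2+o_P(1)$. The other eigenspaces contribute at most $\nu_n\{x=y>0\}\le\nu\{x=y>0\}+o_P(1)$. It remains to show that

$$\nu\{x=y>0\}\le\int_{x>0}\theta^2dF, \tag{S.1}$$

and for this we may take $S=S^G$.

**Blocks.** Cut $(0,\infty)$ into $\ell$ intervals $I$ of equal $F$-mass. Cut each of these into $\ell$ intervals $I'$ of equal mass. Condition on $\lambda$, and identify each interval with the indices of its eigenvalues. With probability tending to one, $k=|I|\asymp N/\ell$ and $|I'|\asymp k/\ell$. Constants below do not depend on $\ell$.

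Let $\Delta_I\lambda$ and $\Delta_Ia$ be the oscillations on $I$ of $\lambda_i$ and $a_i$. By (3.2) and [Train3],

$$\sum_I\Delta_I\lambda+\sum_I\Delta_Ia\le C. \tag{S.2}$$

Let $U_I$ consist of the eigenvectors indexed by $I$. Put $\bar E_I=k^{-1}\operatorname{tr}U_I'EU_I$ and

$$\Psi_I(E)^2=\sum_{I'\subset I}\|U_{I'}'EU_{I'}-\bar E_I\,\mathrm{Id}\|_{HS}^2 .$$

This is a seminorm in $E$, and it is bounded by $\sqrt k\|E\|$.

Obtain $E^I$ from $E$ by replacing the eigenvalues of $S$ in $I$ by their mean $\bar\lambda$. Then $\|E-E^I\|\le C\Delta_I\lambda$, and $E^I$ is unchanged under $U_I\mapsto U_IO$ for $O\in SO(k)$. As a function of $O$, $\Psi_I(E^I)$ is $C$-Lipschitz.

For a traceless symmetric $k\times k$ matrix $T$, each entry of $O'TO$ has Haar second moment at most $C\|T\|_{HS}^2/k^2$. Therefore

$$\langle\Psi_I(E^I)^2\rangle\le\frac Ck\sum_{I'\subset I}|I'|^2\le\frac{Ck}\ell .$$

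**Entropy.** By (3.1), the conditional law of $U$ on its $SO(k)$-orbit has density $e^{-H}/\langle e^{-H}\rangle$ with respect to Haar measure. Let $\mathrm{KL}$ be its relative entropy. Jensen's inequality gives $\log\langle e^{-H}\rangle\ge-\langle H\rangle$, so

$$\mathbb E[\mathrm{KL}\mid\lambda]\le\mathbb E[\langle H\rangle-H\mid\lambda]=\frac N2\sum_{i\in I}(\bar\lambda-\lambda_i)a_i\le\frac{Nk}2\,\Delta_I\lambda\,\Delta_Ia .$$

By (F4) and the variational formula for entropy, the conditional mean of a $C$-Lipschitz function exceeds its Haar mean by at most $C\sqrt{\mathrm{KL}/k}$. Hence

$$\frac1k\mathbb E[\Psi_I(E)^2\mid\lambda]\le\frac C{\sqrt k}\mathbb E[\Psi_I(E)\mid\lambda]\le C\Big(\ell^{-1/2}+\Delta_I\lambda+\sqrt{\ell\,\Delta_I\lambda\,\Delta_Ia}\Big).$$

By (S.2) and Cauchy–Schwarz, the average of the right side over $I$ is at most $C\ell^{-1/2}$.

Finally,

$$\nu_n\Big(\bigcup_{I'}I'\times I'\Big)=\frac1p\sum_I\big(\Psi_I(E)^2+|I|\,\bar E_I^2\big),$$

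and $\bar E_I$ converges to the $F$-average of $\theta$ over $I$. The left side of (S.1) is thus at most $\int_{x>0}\theta^2dF+C\ell^{-1/2}$. Let $\ell\to\infty$. ∎

## S.3. Proof of Theorem 5.3

Scaling $\hat L$ scales $\hat A$ and does not change the test. So we may assume that $\gamma=1$.

**Step 1: conditional normality.** Suppose that a symmetric matrix $A$, a number $s>0$ and a vector $e$ are independent of $(z,\mu)$, and that

$$\|e\|=O_P(1),\quad V(A)\le s^2,\quad\|A\|^2=o_P(ps^2),\quad\|A\|_2^2=o_P(\sqrt p\,s^2). \tag{S.3}$$

Expand $T=(\Sigma^{1/2}z+\mu-e)'A(\Sigma^{1/2}z+\mu-e)$ and condition on $(A,s,e)$. The terms linear in $e$ have second moment at most $C\|A\|^2\|e\|^2$. The term $\mu'A\Sigma^{1/2}z$ has second moment at most $C\sqrt p\|A\|_2^2$. Under $\mathcal H_1$, the term $\mu'A\mu$ has mean $\sqrt pL(A)$ and variance at most $C\|A\|_2^2$. All three bounds are $o_P(ps^2)$.

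By (F3), the conditional law of $(T-\operatorname{tr}\tilde A-e'Ae)/(s\sqrt p)$ is therefore within $o_P(1)$, in Lévy distance, of

$$N(0,V(A)/s^2)\ \text{ under }\mathcal H_0,\qquad N(L(A)/s,\,V(A)/s^2)\ \text{ under }\mathcal H_1. \tag{S.4}$$

**Step 2: competitors.** For a diffuse test, (S.3) holds with $s^2=V(A_n)$ and $e=\bar x-\mu_0$. Also $L(A_n)/s=O_P(1)$. If the conditional size is $\alpha_n$, the conditional power is $\Phi(L(A_n)/s-z_{\alpha_n})+o_P(1)$.

For every $\rho>0$,

$$L(A_n)^2/s^2\le\mathcal J_n(\rho)\big(1+\rho\|A_n\|_2^2/s^2\big).$$

Proposition 4.2 then gives $L(A_n)/s\le\mathcal U_\infty+o_P(1)$. For $u\ge0$, the map $\alpha\mapsto\Phi(u-z_\alpha)$ is increasing, continuous and concave. By Jensen's inequality, the power is at most $\Phi(\mathcal U_\infty-z_\alpha)+o(1)$.

**Step 3: estimation errors.** Condition on the core sample. Let $\mathcal A$ be the span of the $P_l$, and put $Q(A)=V(A)+\rho_n\|A\|_2^2$. Each bin has rank at least $\sqrt p$, so for $A\in\mathcal A$,

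$$\|A\|_2^2\le p^{1/4}Q(A),\qquad\|A\|^2\le\sqrt p\,\|A\|_2^2\le p^{3/4}Q(A). \tag{S.5}$$

We claim that there is $\epsilon_n=o_P(1)$ such that, for all $A\in\mathcal A$,

$$|\hat L(A)-L(A)|\le\epsilon_n\sqrt{Q(A)},\qquad\hat V(A)\ge V(A)-\epsilon_nQ(A). \tag{S.6}$$

For a fixed matrix $M$, the fourth-moment assumption gives

$$\mathbb E\big(\operatorname{tr}M(\hat\Sigma_j-\Sigma)\big)^2\le C\|M\|_{HS}^2/m,\qquad\mathbb E\|M\hat\Sigma_j\|_{HS}^2\le C(1+p/m)\|M\|_{HS}^2 .$$

Telescoping the products in $\hat\Omega$ and using independence of the $\hat\Sigma_j$, we get

$$\mathbb E\big(\operatorname{tr}P_l(\hat\Omega-\Omega)\big)^2\le C(\log n)^{j_0}\operatorname{rank}(P_l)/m .$$

Therefore

$$\sup_{A\in\mathcal A}\frac{|\hat L(A)-L(A)|^2}{\|A\|_2^2}=\sum_l\frac{(\operatorname{tr}P_l(\hat\Omega-\Omega))^2}{p\operatorname{rank}P_l}=O_P\Big(\frac{d(\log n)^{j_0}}{pm}\Big)=o_P(\rho_n).$$

This proves the first part of (S.6).

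For the second part, note that the variables $(z'\tilde Az-\operatorname{tr}\tilde A)^2/p$ with $V(A)\le1$ are uniformly integrable. Indeed, the off-diagonal part of the normalized form has bounded fourth moment. The diagonal part vanishes if $\kappa=-2$. Otherwise it has bounded sum of squared coefficients, and we split $W^2-1$ into a bounded centered variable and one of small variance.

Now $\hat V(A)$ is the average of $m/2$ independent copies of $\zeta_A^2$, where

$$\zeta_A=\big(T_A(x_1^{\rm f})-T_A(x_2^{\rm f})\big)/\sqrt{2p}.$$

By (S.5), the part of $\zeta_A$ that is linear in $\bar x_0-\mu_0$ has second moment $o_P(1)Q(A)$, uniformly in $A$. Hence, uniformly over $Q(A)\le1$, we have $\mathbb E\zeta_A^2=V(A)+o_P(1)$ and

$$\mathbb E\min(\zeta_A^2,K)\ge V(A)-\delta_K-o_P(1),$$

where $\delta_K\to0$ as $K\to\infty$.

The map $A\mapsto\zeta_A$ is linear on a $d$-dimensional space, and $x\mapsto\min(x^2,K)$ is $2\sqrt K$-Lipschitz. By symmetrization and contraction, the empirical mean of $\min(\zeta_A^2,K)$ is within $O_P(\sqrt{Kd/m})=o_P(1)$ of its expectation, uniformly over $Q(A)\le1$. Letting $K\to\infty$ proves (S.6).

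For a single $A\in\mathcal A$ determined by the core sample, uniform integrability also gives the weak law $\hat V(A)=V(A)+o_P(1)Q(A)$.

**Step 4: the fitted shrinker.** Given a polynomial $q$, let $A_q\in\mathcal A$ take on each bin the value of $q$ at that bin's $\lceil\sqrt p\rceil$-th eigenvalue. At most $2\lceil\sqrt p\rceil$ eigenvalues in a bin differ from this one, and the bin widths have bounded sum. So $\|A_q-q(S_0)\|_2=o_P(1)$.

By Step 3, the maximum of (2.1) is at least $2L_\infty(q)-V_\infty(q)-o_P(1)$. With $s^2=Q(\hat A)$, (S.6) shows that the same maximum is at most

$$2L(\hat A)+2\epsilon_ns-(1-\epsilon_n)s^2\le\frac{(L(\hat A)/s+\epsilon_n)_+^2}{1-\epsilon_n}.$$

Thus, for every $0<u<\mathcal U_\infty$, we have $L(\hat A)/s\ge u$ with probability tending to one.

By (S.5), condition (S.3) holds for $\hat A$ with $e=\bar x_0-\mu_0$. Let $v=\sqrt{V(\hat A)}/s\le1$. Since $m\to\infty$, (S.4) shows that the normalized threshold in (2.2) is $vz_\alpha+o_P(1)$. The conditional power is then at least $\Phi(u/v-z_\alpha)-o_P(1)$, where $u/v=\infty$ if $v=0$. Hence

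$$\liminf\beta_n\ge\Phi(\mathcal U_\infty-z_\alpha).$$

Together with Step 2, this proves (a).

If $\kappa>-2$, then $v\to1$. Proposition 4.2 for $S_0$ gives $L(\hat A)/s\le\mathcal U_\infty+o_P(1)$. So $\beta_n\to\Phi(\mathcal U_\infty-z_\alpha)$, which proves (b). ∎

## S.4. Proofs of Proposition 5.4 and Theorem 5.5

We work under $\mathcal H_0$, and write $Y=\Sigma^{1/2}Z$, $z=\Sigma^{-1/2}y_N$ and $B=\Sigma^{-1/2}\Omega\Sigma^{-1/2}$.

**Proof of Proposition 5.4.** The log-likelihood ratio $\ell$ is that of $N(0,I+sB)$ to $N(0,I)$ at $z$, where $s=(1+o(1))p^{-1/2}$. Since $\|B\|\le C$,

$$\ell=\frac{z'Bz-\operatorname{tr}B}{2\sqrt p}-\frac{\operatorname{tr}B^2}{4p}+o_P(1),\qquad\mathbb Ee^{2\ell}=\det(I-s^2B^2)^{-1/2}\le C. \tag{S.7}$$

The law of $Y$ is invariant under orthogonal maps acting on the right. So we may write

$$Y=\sqrt N\sum_{i\le r}\epsilon_i\sqrt{\lambda_i}\,u_iv_i',$$

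where $(\lambda,U)$, the Haar basis $(v_i)$ and the uniform signs $(\epsilon_i)$ are independent. The matrix $G$ is measurable with respect to $\mathcal F=\sigma(\lambda,U,(v_i))$.

Let $K_{ij}=\sqrt{\lambda_i\lambda_j}\,u_i'\Sigma^{-1}\Omega\Sigma^{-1}u_j$, padded with zeros to size $N\times N$. Its diagonal is $\psi^\Omega$, and it is orthogonally similar to $Z'BZ/N$. Wishart moment calculations give

$$\|K\|=O_P(1),\qquad\operatorname{tr}K=\operatorname{tr}B+O_P(1),\qquad\|K-\bar\psi I\|_{HS}^2=\operatorname{tr}B^2+o_P(p).$$

Put

$$D=\frac1{2\sqrt p}\sum_{i\le N}(\psi_i^\Omega-\bar\psi)\xi_i^2,\qquad\Xi=\frac1{2\sqrt p}\sum_{i\ne j}\epsilon_i\epsilon_j\xi_i\xi_jK_{ij},\qquad\varsigma_n^2=\frac1{2p}\sum_{i\ne j}K_{ij}^2 .$$

Since $z'Bz=\sum_{i,j}\epsilon_i\epsilon_j\xi_i\xi_jK_{ij}$ and $\sum_i\xi_i^2=N$, (S.7) becomes

$$\ell=D-\sigma_n^2/2+\Xi-\varsigma_n^2/2+o_P(1).$$

Given $\mathcal F$, the variable $\Xi$ is a quadratic form in the signs. Its matrix has norm at most $\|K\|\max_i\xi_i^2/\sqrt p=o_P(1)$. Its variance is

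$$\frac1{2p}\sum_{i\ne j}K_{ij}^2\xi_i^2\xi_j^2=\varsigma_n^2+o_P(1).$$

To see the last equality, write $\xi=\sqrt N\,g/\|g\|$ with $g$ standard normal. Given $K$, the sum $\sum_{i\ne j}K_{ij}^2g_i^2g_j^2$ has variance at most $CN\|K\|^4$.

By (F3), the conditional law of $\Xi$ is within $o_P(1)$ of $N(0,\varsigma_n^2)$. The second-moment bound in (S.7) allows us to pass to exponential means:

$$\Lambda:=\mathbb E[e^\ell\mid\mathcal F]=e^{D-\sigma^2/2}+o_P(1),\qquad\mathbb E\Lambda^2\le C.$$

The same representation of $\xi$ shows that, given $(\lambda,U)$, $D$ is asymptotically $N(0,\sigma^2)$.

A test $\varphi(G)$ has power

$$\mathbb E\varphi\Lambda\le t\,\mathbb E\varphi+\mathbb E(\Lambda-t)_+$$

for every $t>0$. For $t=e^{\sigma z_\alpha-\sigma^2/2}$, the right side is at most $\Phi(\sigma-z_\alpha)+o(1)$. This proves (a).

For fixed numbers $c_i$ we have $\operatorname{Var}\sum_ic_i\xi_i^2\le2\sum_ic_i^2$. So in (b) the pooled statistic, centered and divided by $2\sqrt p$, equals $D+o_P(1)$, and its conditional quantile tends to $\sigma z_\alpha$. Its power is $\mathbb E\Lambda1\{D>\sigma z_\alpha\}+o(1)=\Phi(\sigma-z_\alpha)+o(1)$. ∎

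**Proof of Theorem 5.5.** The nonzero eigenvalues of $S^G$ are almost surely simple. Apply Lemma 4.1 to $\Sigma^{-1}\Omega\Sigma^{-1}-g(S^G)$, where $g$ is a polynomial. This gives

$$\frac1p\sum_{i\le r}\big(\psi_i^\Omega-\lambda_ig(\lambda_i)\big)^2\le C\int(\theta-g)^2dF+o_P(1). \tag{S.8}$$

Letting $g\to\theta$ in $L^2(F)$ shows that $\sigma_n^2$ converges to the right side of (5.1), which we call $\sigma^2$. By Proposition 5.4(a) and Theorem 5.3(b), it remains to show that $\sigma=\mathcal U_\infty$.

For a polynomial $g$, let $\bar g=N^{-1}\operatorname{tr}g(G)$, put $\lambda_i=0$ for $i>r$, and define

$$D_g=\frac N{2\sqrt p}\big(g(G)_{NN}-\bar g\big)=\frac1{2\sqrt p}\sum_{i\le N}(g(\lambda_i)-\bar g)\xi_i^2 .$$

We compute the joint normal limit of $(D_g,\ell)$ in two ways.

First condition on $(\lambda,U,\epsilon)$. Both variables are quadratic forms in $\xi$, up to constants and $o_P(1)$. By (F3) and (S.8), the limiting variance of $D_g$ is $(2\phi)^{-1}\operatorname{Var}_{\underline F}(g)$, and its limiting covariance with $\ell$ is $(2\phi)^{-1}\operatorname{Cov}_{\underline F}(g,x\theta)$.

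Next condition on $S_-=N^{-1}\sum_{i<N}y_iy_i'$, and let $m_l=y_N'S_-^ly_N/N$. For $j\ge1$,

$$(G^j)_{NN}=N^{-1}y_N'(S_-+y_Ny_N'/N)^{j-1}y_N ,$$

which equals $m_{j-1}$ plus a polynomial in $m_0,\dots,m_{j-2}$. Each $m_l$ is within $O_P(N^{-1/2})$ of $\operatorname{tr}(\Sigma S_-^l)/N$. By the Gaussian Poincaré inequality, these normalized traces and $\bar g$ are within $O_P(N^{-1})$ of their means. Linearizing gives

$$D_g=p^{-1/2}\big(y_N'q(S_-)y_N-\operatorname{tr}\Sigma q(S_-)\big)+b_n+o_P(1),$$

where $b_n$ is deterministic and $q$ is a polynomial of degree $\deg g-1$. The map $g\mapsto q$ is linear and triangular, hence onto the polynomials. In this representation the limiting variance is $V_\infty(q)$, and the limiting covariance with $\ell$ is $L_\infty(q)$.

Comparing the two computations,

$$\mathcal U_\infty^2=\frac1{2\phi}\sup_g\big\{2\operatorname{Cov}_{\underline F}(g,x\theta)-\operatorname{Var}_{\underline F}(g)\big\}=\sigma^2. \qquad∎$$

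## S.5. Proof of Theorem 4.3

Vectors in this section have length $r$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product. Write $t_{ij}=t_i-t_j$. Since $0\le\psi_i\le\|Z\|^2/N$, we have $\mathbb E\|\psi\|^2\le CN$ uniformly in $\Sigma$.

Integrate by parts in (3.1), with $U$ fixed. This gives the Stein–Haff identity

$$\mathbb E\langle w,\psi\rangle=\mathbb E\Big[\frac RN\sum_iw_i+\frac1N\sum_{i<j}(w_i-w_j)\coth\frac{t_{ij}}2+\frac2N\sum_i\frac{\partial w_i}{\partial t_i}\Big]. \tag{S.9}$$

We apply it only to smooth $w(t,U)$ that are bounded, together with their derivatives, by $C_N(1+\|\psi\|)$. The density vanishes linearly where $t_i=t_j$ and decays at infinity. Hence every term is integrable and there are no boundary terms.

Put

$$\psi_i^0=\frac RN+\frac1N\sum_jb(t_{ij}),\qquad\chi=\psi-\psi^0,\qquad\mathcal D(w)=\frac2N\sum_{i<j}\frac{w_i-w_j}{t_{ij}} .$$

Then $\mathbb E\|\chi\|^2\le CN$, and (S.9) reads

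$$\mathbb E\langle w,\chi\rangle=\mathbb E\mathcal D(w)+\frac2N\mathbb E\operatorname{div}w. \tag{S.10}$$

For $N^{-1/2}\le\eta\le1$, define

$$h_i^\eta=\frac2N\sum_l\frac{t_{il}}{t_{il}^2+\eta^2},\qquad g_i^\eta=\frac2N\sum_l\frac\eta{t_{il}^2+\eta^2},\qquad e^\eta=h^\eta-\chi .$$

Then $\hat\psi-\psi=J^{-1}\sum_se^{2^{-s}}$. We show that each $e^\eta$ has mean-square norm $O(N)$, and that errors at well-separated scales have almost no positive correlation.

We will use the bound $\frac2N|\operatorname{div}h^\eta|\le4\eta^{-2}$ and the identity

$$\mathcal D(w)-\langle w,h^\eta\rangle=\frac2N\sum_{i<j}\frac{w_i-w_j}{t_{ij}}\cdot\frac{\eta^2}{t_{ij}^2+\eta^2}. \tag{S.11}$$

If $(w_i-w_j)/t_{ij}\le c_i+c_j$ for all $i<j$, with $c_i\ge0$, then (S.11) is at most $\eta\langle c,g^\eta\rangle$.

**Step 1: one scale.** For real $a,b,c$ with $a+b+c=0$, let $P=(a^2+\eta^2)(b^2+\eta^2)(c^2+\eta^2)$. Summing over cyclic permutations,

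$$\sum_{\rm cyc}\frac{-ac}{(a^2+\eta^2)(c^2+\eta^2)}=\frac{\eta^2(a^2+b^2+c^2)}{2P}\le\frac12\sum_{\rm cyc}\frac{\eta^2}{(a^2+\eta^2)(c^2+\eta^2)} .$$

Take $(a,b,c)=(t_{ij},t_{jl},t_{li})$ and sum over all triples. This gives $\|h^\eta\|^2\le\frac12\|g^\eta\|^2$.

Next,

$$\frac{h_i^\eta-h_j^\eta}{t_{ij}}=-\frac2N\sum_l\operatorname{Re}\frac1{(t_{il}+\mathrm i\eta)(t_{jl}+\mathrm i\eta)}. \tag{S.12}$$

Sum over $i<j$ and use $\frac2N\sum_i(t_{il}+\mathrm i\eta)^{-1}=-h_l^\eta-\mathrm ig_l^\eta$. We obtain

$$\mathcal D(h^\eta)=\tfrac12\big(\|g^\eta\|^2-\|h^\eta\|^2\big)+O(\eta^{-2}).$$

By (S.10),

$$\tfrac14\mathbb E\|g^\eta\|^2\le\mathbb E\langle h^\eta,\chi\rangle+C\eta^{-2}\le C\big(N\,\mathbb E\|g^\eta\|^2\big)^{1/2}+CN.$$

Therefore

$$\mathbb E\|g^\eta\|^2+\mathbb E\|e^\eta\|^2\le CN. \tag{S.13}$$

**Step 2: two scales.** Let $\eta<\eta'$. By (S.12), we have $|h_i^{\eta'}-h_j^{\eta'}|/|t_{ij}|\le(g_i^{\eta'}+g_j^{\eta'})/(2\eta')$. Then (S.10), (S.11) and (S.13) give

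$$|\mathbb E\langle h^{\eta'},e^\eta\rangle|\le CN\eta/\eta'+C\eta'^{-2}. \tag{S.14}$$

Let $\psi_i^*=\mathbb E[\psi_i\mid t]=\lambda_ia_i$. For $i<j$, (3.2) gives

$$\psi_i^*-\psi_j^*\le(\lambda_i-\lambda_j)a_i\le t_{ij}\psi_i^* .$$

Also $\psi_i^0\ge\psi_j^0$, because $b$ is increasing. Hence $\mathbb E[\chi_i-\chi_j\mid t]\le t_{ij}\psi_i^*$.

Furthermore $\operatorname{div}\chi\le\sum_i\psi_i$, which has mean $p$. Apply (S.10) with $w=\chi$, condition on $t$, and use (S.11):

$$-\mathbb E\langle\chi,e^\eta\rangle\le\mathbb E\big[\mathcal D(\chi)-\langle\chi,h^\eta\rangle\big]+C\le\eta\,\mathbb E\langle\psi^*,g^\eta\rangle+C\le CN\eta+C. \tag{S.15}$$

Adding (S.14) and (S.15) gives, for $s<s'\le J$,

$$\mathbb E\langle e^{2^{-s}},e^{2^{-s'}}\rangle\le CN2^{s-s'}+C4^J .$$

Since $4^J\le4N^{1/4}$, summing over all pairs and using (S.13) yields

$$\mathbb E\|\hat\psi-\psi\|^2\le CN/J+CN^{1/4}. \qquad∎$$

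## S.6. Proof of Theorem 5.6

Here $\psi^\Omega=\gamma\psi$, and $\sum_i\psi_i=\|Z\|_{HS}^2/N=p+O_P(1)$.

**Concentration of $\sigma_n$.** The kernel $\mathsf k$ has supremum and total variation at most $C2^J$. By interlacing, replacing one column of $Y$ changes the counting function of the $t_i$ by at most one at every point. Summation by parts shows that $\|\hat\psi\|^2$ then changes by at most $C4^J$. The Efron–Stein inequality gives $\operatorname{Var}\|\hat\psi\|^2\le CN^{3/2}$.

Together with Theorem 4.3, this shows that for any sequence $\Sigma_n$,

$$\sigma_n^2=\frac{\gamma^2}{2p}\Big(\mathbb E\|\psi\|^2-\frac{p^2}N\Big)+o_P(1).$$

The deterministic term is bounded. Along a subsequence, therefore, $\sigma_n$ converges to a constant $\sigma$.

**Lower bound.** Let $w_i=(N+p+1-2i)/N$ for $i\le r$. These are the reciprocals of the James–Stein minimax multipliers [8]. They decrease in $i$, and $\coth(t_{ij}/2)\ge1$ for $i<j$. So (S.9) gives

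$$\mathbb E\langle w,\psi\rangle\ge\sum_iw_i\frac{R+r+1-2i}N=\|w\|^2 .$$

By Cauchy–Schwarz, $\mathbb E\|\psi\|^2\ge\|w\|^2$. Direct summation gives

$$\frac1p\Big(\|w\|^2-\frac{p^2}N\Big)=\frac1p\Big(\frac{rR^2+r(r^2-1)/3}{N^2}-\frac{p^2}N\Big)\to c(\phi).$$

Thus $\sigma^2\ge\gamma^2c(\phi)/2>0$. Apply Proposition 5.4 with the weights $\gamma\hat\psi$, which define the same test as $\hat\psi$. This proves (a) and the lower bound in (b).

**Upper bound.** Consider any test that has level $\alpha$ for all $(\mu_0,\Sigma)$, and restrict it to $\mu_0=0$. The raw observations then form a canonical model with $N=n+1$. Average the test over orthogonal transformations of $\mathbb R^p$. The result is a function of $G$ with level $\alpha$, and its power at each $\Sigma$ is at least the worst-case power of the original test.

Take $\Sigma=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^p)$, and let $z^{(1)},\dots,z^{(p)}\in\mathbb R^N$ be the rows of $Z$. Then $NG=\sum_j\varepsilon^jz^{(j)}z^{(j)\prime}$. Fix $n$ and let $\varepsilon\to0$. For each $i\le r$, the span of the top $i$ eigenvectors tends to the span of $z^{(1)},\dots,z^{(i)}$. So $v_i$ tends, up to sign, to the $i$-th Gram–Schmidt vector of the rows.

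Consequently $N\psi_i=\|Zv_i\|^2$ tends to a chi-square variable with $(N-i+1)+(p-i)=Nw_i$ degrees of freedom. By dominated convergence, we can choose $\varepsilon=\varepsilon_n$ so that $\mathbb E\|\psi-w\|^2\le C$.

For this sequence, $\sigma_n^2\to\gamma^2c(\phi)/2$. Proposition 5.4(a) bounds the power by $\Phi(\gamma\sqrt{c(\phi)/2}-z_\alpha)+o(1)$. This proves (c) and completes the proof of (b). ∎
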